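# Which probability measures on $\mathbb R^d$ have a Stein kernel?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mijoule, Reinert and Swan proved that a positive $C^2$ density with finite Fisher information and integrable Hessian has a Stein kernel. We give a necessary and sufficient condition for an arbitrary probability measure on $\mathbb R^d$ to have an integrable Stein kernel, and we compute the least $L^1$ norm of each row. Such a criterion was known for $d=1$, and Döbler posed the multivariate problem. We also give a closed formula for a symmetric positive semidefinite kernel. It applies whenever the absolutely continuous part of the measure has a positive density on the convex hull of the support. Finally, for $d\ge2$ the smooth compactly supported densities that have a Stein kernel form a non-Borel set, so no criterion as simple as the univariate one exists.

## 1. Introduction

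Let $\mu$ be a Borel probability measure on $\mathbb R^d$ with finite first moment. Let $X\sim\mu$ and $m=\mathbb EX$, and write $\lambda$ for Lebesgue measure. A *Stein kernel* for $\mu$ is a field $\tau\in L^1_{\rm loc}(\mu;\mathbb R^{d\times d})$ such that

$$\mathbb E[\tau(X)\nabla f(X)]=\mathbb E[(X-m)f(X)]\qquad\text{for all } f\in C^1_c(\mathbb R^d).\tag{1}$$

If $\mu$ has a density $p$, this is the weak form of the row-wise equation $\operatorname{div}(p\tau)=-(x-m)p$ of [MRS].

The kernel is *integrable* if $\tau\in L^1(\mu)$. In that case a cutoff extends (1) to bounded $C^1$ functions with bounded gradient. Testing with smooth truncations of $x_i-m_i$ gives $\mathbb E|X|^2<\infty$. A second cutoff then extends (1) to all $C^1$ functions with bounded gradient, which is the test class of the univariate theory [D].

### 1.1 Previous results

The best general existence results that I know of are the following.

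* **Mijoule, Reinert and Swan** [MRS, Theorem 6.5]; see also [MRRS]. If $p>0$ is $C^2$ on $\mathbb R^d$, $\int|\nabla p|^2/p<\infty$ and $\int\|\nabla^2p\|<\infty$, there is a Stein kernel. Its diagonal consists of the kernels of the marginals.
* **Courtade, Fathi and Pananjady** [CFP, Theorem 2.4]. A centred absolutely continuous law with finite variance has a kernel in $L^2(\mu)$ if it satisfies a Poincaré inequality. A converse weighted Poincaré inequality with a matching moment condition also suffices.
* **Fathi** [F, Theorem 2.3 and Section 4]. If $\mu$ has a density and a sufficiently regular moment map, for instance $C^2$ on $\mathbb R^d$, there is a symmetric positive kernel. It satisfies $\operatorname{Var}f(X)\le\mathbb E\langle\tau\nabla f,\nabla f\rangle$. Cui, Tong and Zahm [CTZ] use it to obtain optimal Poincaré metrics, again assuming a $C^2$ moment map.
* **Döbler** [D, Theorem 1.1]. A non-degenerate law on $\mathbb R$ with finite variance has a Stein kernel if and only if $\lambda|_I\ll\mu$, where $I$ is the interior of the convex hull of its support.

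Döbler leaves a general existence criterion in higher dimension as an open problem. He also remarks that a simple formula like the univariate one does not seem to exist.

For kernels in $L^2(\mu)$ the Riesz theorem gives a dual criterion: $|\mathbb E(X-m)f(X)|\le C\|\nabla f\|_{L^2(\mu)}$ for all test functions. This argument fails for integrable kernels. Duality then produces only a measure on $\operatorname{supp}\mu$, which may be singular with respect to $\mu$.

### 1.2 The criterion

A *curve* is a Lipschitz map $\gamma:[0,1]\to\mathbb R^d$. Its length in a Borel set $E$ is

$$\ell_\gamma(E)=\int_0^1 1_E(\gamma(t))\,|\gamma'(t)|\,dt.$$

We say that $\gamma$ *runs in* a Borel set $A$ if $\ell_\gamma(A^c)=0$. Let $d_A(x,y)\in[0,\infty]$ be the infimum of the lengths of the curves from $x$ to $y$ that run in $A$. For finite measures $\alpha,\beta$ of equal mass, put

$$W_A(\alpha,\beta)=\inf\Big\{\int d_A\,d\pi:\ \pi\text{ has marginals }\alpha,\beta\Big\}.$$

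The function $d_A$ is universally measurable, as shown in Section 2. Call a Borel set $A$ *full* if $\mu(A)=1$. We use the convention $\inf\emptyset=\infty$.

**Theorem 1.** *Let $g\in L^1(\mu)$ with $\int g\,d\mu=0$.*

**(a)** *In $[0,\infty]$,*

$$\inf\Big\{\int|v|\,d\mu:\ v\in L^1(\mu;\mathbb R^d),\ \int v\cdot\nabla f\,d\mu=\int gf\,d\mu\ \ \forall f\in C_c^1\Big\}=\max_{A\text{ full}}W_A(g_-\mu,\,g_+\mu).$$

*In particular, $\mu$ has an integrable Stein kernel if and only if*

$$W_A\big((x_i-m_i)_-\,\mu,\ (x_i-m_i)_+\,\mu\big)<\infty\quad\text{for every full }A\text{ and every }i\le d.\tag{2}$$

**(b)** *If $\Omega$ is open, $\mu(\Omega)=1$ and $\lambda|_\Omega\ll\mu$, the maximum is attained at $A=\Omega$. So (2) needs to be checked only for this set.*

Part (a) assumes no density, smoothness, connectedness or functional inequality. Part (b) covers every lower semicontinuous density, and every density satisfying the standing Assumption A of [MRS]. Here are three illustrations.

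1. Let $d=1$. Then $d_A(x,y)=|x-y|$ if $[x,y]\setminus A$ is $\lambda$-null, and $d_A(x,y)=\infty$ otherwise. Hence the quantity in (2) is $\operatorname{Var}X$ if $\lambda(I\setminus A)=0$, and is infinite otherwise. This is Döbler's criterion.
2. In the setting of (b), the triangle inequality shows that $\mathbb E[(1+|X|)\,d_\Omega(x_0,X)]<\infty$ for some $x_0$ is sufficient.
3. Let $d\ge2$ and let $\mu$ be uniform on $\Omega=B(e_1,1)\cup B(-e_1,1)$. Since $d_\Omega\le4$, an integrable kernel exists. No kernel lies in $L^2(\mu)$: test with functions equal to $\operatorname{sign}(x_1)\chi_n$ on $\Omega$, where $\chi_n$ vanishes near $0$, $\chi_n\to1$ boundedly a.e., and $\int|\nabla\chi_n|^2\to0$. If the two balls are moved apart, no kernel exists at all.

### 1.3 A closed formula

Assume that $m=0$ and that $\mu$ is not carried by a hyperplane. By continuity in $z$, every sufficiently small $\varepsilon>0$ satisfies

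$$\mathbb E\,\frac{(X-z)(X-z)^T}{|X-z|}\succeq2\varepsilon I_d\qquad\text{for }|z|\le\varepsilon.\tag{3}$$

Here and below, integrands are taken to be $0$ when $X=z$. Fix such an $\varepsilon$ and let $B=B(0,\varepsilon)$ be the open ball. Let $\eta(z)=\eta_0(|z|)$ be a smooth probability density, positive exactly on $B$, with $\eta_0$ nonincreasing. Define

$$S(z)=\mathbb E\Big[(X-z)(X-z)^T\!\int_0^\infty\!(1+s)^d\,\eta\big(z-s(X-z)\big)\,ds\Big]-\Big(\int_{|z|}^\infty r\eta_0(r)\,dr\Big)I_d.\tag{4}$$

**Theorem 2.**

**(a)** *For every such $\mu$, even a discrete one, $S$ is locally $\lambda$-integrable, symmetric and positive semidefinite, and*

$$\int S\nabla f\,d\lambda=\mathbb E[Xf(X)]\qquad(f\in C^1_c).$$

*If $\mathbb E|X|^2<\infty$, then $S\in L^1(\lambda)$.*

**(b)** *Let $\Omega\supset B$ be open and star-shaped with respect to every point of $B$. Suppose that $\operatorname{supp}\mu\subset\overline\Omega$ and $\lambda|_\Omega\ll\mu$. Then $S$ is positive definite a.e. on $\Omega$, and*

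$$\tau=S\,\frac{d(\lambda|_\Omega)}{d\mu}$$

*is a symmetric positive semidefinite Stein kernel.*

**(c)** *Suppose in addition that $\mu=p\,\lambda|_\Omega$, where $p>0$ is $C^k$ on $\Omega$ and $0\le k\le\infty$. Then $\tau=S/p$ is $C^k$ and positive definite everywhere on $\Omega$. Moreover, $\mu$ is the only probability measure $\nu$ on $\Omega$ with $\int(\tau\nabla f-xf)\,d\nu=0$ for all $f\in C_c^\infty(\Omega)$.*

**(d)** *Suppose that $\mu$ has a density that is positive a.e. on an open convex set and zero outside it. Then $\mu$ also has an explicit symmetric positive definite Stein kernel $\tau^\circ$ with*

$$\operatorname{Var}f(X)\le\mathbb E\langle\tau^\circ(X)\nabla f(X),\nabla f(X)\rangle\qquad\text{for all }f\in C^1(\mathbb R^d)\cap L^2(\mu).$$

The interior of the convex hull of the support contains the mean. So for small $\varepsilon$ it satisfies the geometric assumptions on $\Omega$ in (b). Döbler's univariate condition is therefore sufficient in every dimension, whatever the singular part of $\mu$.

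With $\Omega=\mathbb R^d$, Theorem 2 gives existence without the smoothness, Fisher information and Hessian hypotheses of [MRS, Theorem 6.5], and it adds symmetry and positivity. Part (d) gives the weighted Poincaré inequality of [F, CTZ] with no regularity assumption. Section 5 also recovers the special diagonal of the kernel in [MRS] under weaker hypotheses.

### 1.4 There is no Borel criterion

Let $\mathcal P_d$ be the set of $C^\infty$ probability densities on $\mathbb R^d$ supported in $[-1,1]^d$. It is a Polish space under uniform convergence of all derivatives.

**Theorem 3.** *For $d\ge2$, the set of $p\in\mathcal P_d$ that have a Stein kernel is complete analytic. In particular, it is not Borel.*

For $d=1$ the set is Borel, since Döbler's condition reads $\lambda\{p>0\}=\operatorname{diam}\{p>0\}$. For $d\ge2$, no condition built by countably many limits, suprema and comparisons from integrals of $p$ and its derivatives can be both necessary and sufficient. A quantifier over an uncountable family, such as the curves in (2), is unavoidable.

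These results concern existence. I do not claim new bounds on the $L^2$ Stein discrepancy. For laws of infinite variance, whose kernels cannot be integrable, I give only sufficient conditions.

### 1.5 Sources of the ideas

Distances defined by curves transversal to null sets go back to De Cecco and Palmieri [DP]. The role of the geodesic distance in the divergence equation on bounded domains appears in [DMRT, MR]. Using the Krein–Šmulian theorem to produce absolutely continuous representing measures is in the spirit of Hoffman and Rossi [HR].

Averaging over segments underlies Bogovskii's formula [B] and the zero-bias construction of Goldstein and Reinert [GR]. The last term in (4) is $\eta$ times the known kernel of a spherical law; see [MRS, Section 5].

## 2. Proof of Theorem 1

The main step shows that absolute continuity can be checked one null set at a time.

Let $V$ be a finite-dimensional Euclidean space and $C\subset V$ a closed convex cone. Let $(\omega_j,r_j)_j$ be any family of pairs, where $\omega_j:\mathbb R^d\to V$ is bounded and Borel and $r_j\in\mathbb R$. Call a finite $V$-valued Borel measure $\sigma$ *admissible* if it takes values in $C$ and $\int\omega_j\cdot d\sigma=r_j$ for all $j$. For a Borel $\mu$-null set $N$, put

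$$c(N)=\inf\{|\sigma|(\mathbb R^d):\ \sigma\text{ admissible},\ |\sigma|(N)=0\}.$$

**Lemma 4.** *We have*

$$\inf\{\|v\|_{L^1(\mu)}:\ v\in L^1(\mu;V),\ v\mu\text{ admissible}\}=\max_Nc(N).$$

*Proof.* The function $c$ is nondecreasing in $N$. Its supremum is therefore attained at the union of a maximizing sequence. The inequality "$\ge$" holds because $v\mu$ charges no $\mu$-null set. For the converse, suppose $\max_Nc(N)<L<\infty$. We find an admissible $v\mu$ with $\|v\|_1<L$.

Let $G\subset L^\infty(\mu;V)\times\mathbb R$ be the set of pairs $(\omega,r)$ for which there is a $\mu$-null set $N$ such that

$$\int\omega\cdot d\sigma\ge r\quad\text{for every admissible }\sigma\text{ with }|\sigma|(N)=0.\tag{5}$$

In (5), $\omega$ stands for a bounded Borel representative. The choice of representative does not matter, because $N$ may be enlarged. For the same reason $G$ is a convex cone.

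*Step 1: $G$ is weak-∗ closed.* By the Krein–Šmulian theorem, it suffices to prove this for each set

$$G_R=G\cap\{\|\omega\|_\infty\le R,\ |r|\le R\}.$$

Let $(\omega^n,r^n)\in G_R$ converge to $(\omega,r)$ in $L^2(\mu;V)\times\mathbb R$. Pass to a subsequence converging $\mu$-a.e., and choose representatives bounded everywhere by $R$. Let $N$ be the union of their null sets from (5) and the set where convergence fails.

If $\sigma$ is admissible and $|\sigma|(N)=0$, dominated convergence with respect to $|\sigma|$ gives

$$\int\omega\cdot d\sigma=\lim_n\int\omega^n\cdot d\sigma\ge r.$$

So $G_R$ is norm closed in $L^2\times\mathbb R$. Being convex, it is weakly closed there. Since $L^2(\mu)\subset L^1(\mu)$, every weak-∗ convergent net in $L^\infty$ converges weakly in $L^2$. Hence $G_R$ is weak-∗ closed.

*Step 2: separation.* The set $D=\{(\omega,L):\|\omega\|_\infty\le1\}$ is convex and weak-∗ compact. It is disjoint from $G$, because every null set is avoided by an admissible measure of mass less than $L$. By the Hahn–Banach theorem, there is $(v,s)\in L^1(\mu;V)\times\mathbb R$ such that the functional

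$$(\omega,r)\mapsto\int\omega\cdot v\,d\mu-sr$$

is nonnegative on the cone $G$ and negative on $D$. Negativity on $D$ gives $\|v\|_1<sL$. Thus $s>0$, and we normalize $s=1$.

Since $\pm(\omega_j,r_j)\in G$, we get $\int\omega_j\cdot v\,d\mu=r_j$. For $u$ in the dual cone $C^*$ and a Borel set $E$, we have $(1_Eu,0)\in G$. Hence $\int_Ev\,d\mu\in C^{**}=C$. So $v\mu$ is admissible. ∎

A *flux from $\alpha$ to $\beta$* is a finite $\mathbb R^d$-valued measure $\sigma$ with

$$\int\nabla f\cdot d\sigma=\int f\,d(\beta-\alpha)\qquad(f\in C_c^1).$$

We use the following form of Smirnov's theorem. It is obtained by removing a maximal cycle and decomposing the acyclic remainder; see [S, Theorem C] and [PS].

> **Smirnov's decomposition.** Let $\alpha,\beta$ be mutually singular finite measures and $\sigma$ a flux from $\alpha$ to $\beta$. There is a finite measure $Q$ on curves under which the initial point has distribution $\alpha$, the final point has distribution $\beta$, and $\int\ell_\gamma(E)\,Q(d\gamma)\le|\sigma|(E)$ for every Borel set $E$.

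**Lemma 5.** *Let $\alpha,\beta$ be mutually singular finite measures of equal mass, and let $A$ be Borel. Then*

$$W_A(\alpha,\beta)=\inf\{|\sigma|(\mathbb R^d):\ \sigma\text{ a flux from }\alpha\text{ to }\beta,\ |\sigma|(A^c)=0\}.$$

*Proof.* Curves form a $\sigma$-compact subset of $C([0,1];\mathbb R^d)$. The map $(\gamma,t)\mapsto\gamma'(t)$, set to $0$ where undefined, is Borel. So $\gamma\mapsto\ell_\gamma(E)$ is Borel for each Borel set $E$. Hence the set $\Gamma_r$ of curves that run in $A$ and have length less than $r$ is Borel. Its image under the endpoint map is $\{d_A<r\}$. This set is analytic, so $d_A$ is universally measurable.

Let $\sigma$ be a flux with $|\sigma|(A^c)=0$, and take $Q$ as above. Then $Q$-almost every curve runs in $A$. The joint distribution of the endpoints is a coupling of cost at most $|\sigma|(\mathbb R^d)$. This proves "$\le$".

Conversely, let $\pi$ be a coupling of finite cost and let $\delta>0$. On each set $\{k\delta\le d_A<(k+1)\delta\}$, apply the Jankov–von Neumann selection theorem [K, Theorem 18.1] to $\Gamma_{(k+1)\delta}$. We obtain a universally measurable choice of curves $\gamma_{xy}$ from $x$ to $y$, running in $A$, of length at most $d_A(x,y)+\delta$. Define $\sigma$ by

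$$\int\omega\cdot d\sigma=\iint_0^1\omega(\gamma_{xy}(t))\cdot\gamma_{xy}'(t)\,dt\,\pi(dx,dy).$$

This is a flux from $\alpha$ to $\beta$ with $|\sigma|(A^c)=0$. Its mass is at most $\int d_A\,d\pi+\delta\,\alpha(\mathbb R^d)$. Let $\delta\to0$. ∎

**Proof of Theorem 1(a).** Apply Lemma 4 with $V=C=\mathbb R^d$ and the constraints $(\nabla f,\int gf\,d\mu)$, $f\in C_c^1$. The admissible measures are exactly the fluxes from $g_-\mu$ to $g_+\mu$. Lemma 5 gives $c(N)=W_{N^c}(g_-\mu,g_+\mu)$, which proves the formula. Taking $g=x_i-m_i$ for the $i$th row of the kernel gives (2). ∎

**Proof of Theorem 1(b).** Let $A$ be full, so that $\lambda(\Omega\setminus A)=0$. It suffices to show $d_A\le d_\Omega$.

Let $\gamma$ run in $\Omega$ with constant speed $L>0$. Then $\gamma(t)\in\Omega$ for a.e. $t$. The function

$$\rho(t)=\min\{\operatorname{dist}(\gamma(t),\Omega^c),\ Lt,\ L(1-t)\}$$

is $L$-Lipschitz and positive a.e. For $0<\delta<1$ and $|u|<1$, put $\gamma_u=\gamma+\delta\rho u$. This curve has the same endpoints as $\gamma$ and length at most $(1+\delta)L$.

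Whenever $\rho(t)>0$, the point $\gamma_u(t)$ lies in $\Omega$ for all $u$, and in $A$ for a.e. $u$. By Fubini's theorem, some $\gamma_u$ runs in $A$. Let $\delta\to0$. ∎

**Remark.** Lemma 4 also applies when $C$ is the cone of symmetric matrices, or of symmetric positive semidefinite matrices. So $\mu$ has an integrable kernel with values in $C$ if and only if every full set carries a finite $C$-valued measure $\sigma$ with $-\operatorname{div}\sigma=(x-m)\mu$.

## 3. Proof of Theorem 2

### 3.1 Averaging over segments

Let $Y$ be independent of $X$, with finite first moment and any density $\zeta$. Put

$$K_\zeta(x,z)=(x-z)(x-z)^T\int_0^\infty(1+s)^d\,\zeta\big(z-s(x-z)\big)\,ds,\qquad M_\zeta(z)=\mathbb EK_\zeta(X,z).$$

For Borel $F\ge0$ we have, as quadratic forms,

$$\int F(z)M_\zeta(z)\,dz=\mathbb E\int_0^1(X-Y)(X-Y)^T\,F\big(Y+t(X-Y)\big)\,dt.\tag{6}$$

To see this, fix $X=x$ and substitute $z=y+t(x-y)$ and $s=t/(1-t)$. Then

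$$y=z-s(x-z),\qquad x-y=(1+s)(x-z),\qquad dy\,dt=(1+s)^{d-2}\,dz\,ds.$$

A segment meets a ball of radius $R$ in length at most $2R$. So (6) gives

$$\int_{|z|<R}\operatorname{tr}M_\zeta\le2R\,\mathbb E|X-Y|,\qquad\int\operatorname{tr}M_\zeta=\mathbb E|X-Y|^2.\tag{7}$$

In particular, $M_\zeta$ is finite a.e. and locally integrable. By (6) and the fundamental theorem of calculus,

$$\int M_\zeta\nabla f\,dz=\mathbb E\big[(X-Y)(f(X)-f(Y))\big]\qquad(f\in C_c^1).\tag{8}$$

### 3.2 Proof of (a)

Take $\zeta=\eta$ and put $h(z)=\int_{|z|}^\infty r\eta_0(r)\,dr$, so that $S=M_\eta-hI_d$. The function $h$ is smooth, vanishes outside $B$, and satisfies $\nabla h=-z\eta$. The integrability claims follow from (7).

Since $X$ and $Y$ are independent and centred, the right side of (8) equals $\mathbb E[Xf(X)]+\mathbb E[Yf(Y)]$. Integration by parts gives $\int h\nabla f=\mathbb E[Yf(Y)]$. Subtracting proves the identity.

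For positivity, write $x-z=r\theta$ with $r>0$ and $|\theta|=1$. Since $\eta_0$ is nonincreasing and vanishes beyond $\varepsilon$,

$$\int_0^\infty(1+s)^d\,\eta(z-sr\theta)\,ds\ \ge\ \frac1r\int_0^\infty\eta_0(|z|+u)\,du\ \ge\ \frac{h(z)}{\varepsilon r}.$$

By (3), $M_\eta\succeq2hI_d$ on $B$. Outside $B$ we have $h=0$. Therefore

$$S\succeq\tfrac12M_\eta\succeq0.\tag{9}$$

### 3.3 Proof of (b)

We first show that $S$ vanishes outside $\Omega$. If $M_\eta(z)\ne0$, then $z=(1-t)y+tx$ with $y\in B$, $x\in\overline\Omega$ and $0\le t<1$. Choose $x'\in\Omega$ so close to $x$ that $y'=y+\frac{t}{1-t}(x-x')$ lies in $B$. Then $z=(1-t)y'+tx'\in\Omega$. Also $h=0$ outside $\Omega$. Hence $\tau\mu=S\lambda$, and $\tau$ is a Stein kernel by (a).

Now fix $z\in\Omega$. The scalar integral in $K_\eta(x,z)$ is positive on the open set

$$U_z=\{x\ne z:\ z-s(x-z)\in B\text{ for some }s>0\}.$$

This set contains $z+t(z-y)$ for all $t>0$ and $y\in B\setminus\{z\}$, so it meets $\Omega$. For any $v\ne0$, the set $\{x\in U_z\cap\Omega:\ v\cdot(x-z)\ne0\}$ therefore has positive Lebesgue measure, and hence positive $\mu$-measure. Thus $v^TM_\eta(z)v>0$, and (9) gives positive definiteness.

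### 3.4 Proof of (c)

Substituting $u=sr$ and expanding the power gives, for $w\ne0$,

$$K_\eta(z+w,z)=\sum_{j=0}^d|w|^{1-j}\,a_j\Big(\frac w{|w|},z\Big),\qquad a_j(\theta,z)=\binom dj\theta\theta^T\!\int_0^\infty u^j\,\eta(z-u\theta)\,du.\tag{10}$$

Each $a_j$ is smooth on $S^{d-1}\times\mathbb R^d$. Fix $z_0\in\Omega$ and choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $z_0$. Then

$$M_\eta(z)=\int K_\eta(x,z)\,(1-\chi(x))\,\mu(dx)+\int K_\eta(z+w,z)\,(\chi p)(z+w)\,dw.$$

Let $z$ be near $z_0$. By (10), each $z$-derivative of the first integrand is bounded by a constant times $1+|x|$. So the first term is smooth. In the second term $w$ ranges over a bounded set, and the $z$-derivatives of order at most $k$ are continuous in $z$ and are $O(|w|^{1-d})$. So the second term is $C^k$. Thus $S$ and $\tau$ are finite and $C^k$ on $\Omega$. They are positive definite everywhere on $\Omega$ by Section 3.3.

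For bounded $x$ and $z$, (10) also gives

$$|K_\eta(x,z)|\le C|x-z|^{1-d},\qquad|\nabla_zK_\eta(x,z)|\le C|x-z|^{-d}.$$

Write the second term as $\int K_\eta(x,z)(\chi p)(x)\,dx$ and split the domain at $|x-z|=2|z-z'|$. Since $\chi p$ is bounded, we get, locally in $\Omega$,

$$|S(z)-S(z')|\le C|z-z'|\,\big(1+\big|\log|z-z'|\big|\big).$$

So $S$ is locally Hölder of every exponent below $1$, even when $k=0$. Its divergence $-zp$ is continuous on the connected set $\Omega$. The uniqueness claim now follows from the next proposition.

**Proposition 6.** *Let $p$ be a continuous positive probability density on a connected open set $\Omega$. Let $S$ be a field of invertible matrices on $\Omega$, locally Hölder of exponent $a\in(1/2,1]$, whose row-wise distributional divergence $b$ is continuous. A probability measure $\nu$ on $\Omega$ satisfies*

$$\int\frac{S\nabla f+bf}{p}\,d\nu=0\qquad\text{for all }f\in C_c^\infty(\Omega)$$

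*if and only if $\nu=p\lambda$.*

*Proof.* The "if" part is the definition of $b$. For the converse, put $\kappa=\nu/p$, a Radon measure on $\Omega$, and fix $\psi\in C_c^\infty(\Omega;\mathbb R^d)$.

Let $S^\delta$ and $b^\delta$ be mollifications at scale $\delta$. Near $\operatorname{supp}\psi$, the inverses of $S^\delta$ are uniformly bounded for small $\delta$, and

$$|S-S^\delta|=O(\delta^a),\qquad|\nabla S^\delta|=O(\delta^{a-1}),\qquad b^\delta\to b\text{ uniformly}.$$

Define $\varphi\in C_c^\infty(\Omega;\mathbb R^d)$ by $(S^\delta)^T\varphi=\psi$. Then $\varphi=O(1)$ and $\nabla\varphi=O(\delta^{a-1})$. Uniformly on $\operatorname{supp}\psi$,

$$\operatorname{div}\psi=\sum_{i,j}S^\delta_{ij}\,\partial_j\varphi_i+b^\delta\cdot\varphi=\sum_{i,j}S_{ij}\,\partial_j\varphi_i+b\cdot\varphi+O(\delta^{2a-1})+o(1).$$

Apply the $i$th row of the hypothesis to $\varphi_i$, sum over $i$, and let $\delta\to0$. This gives $\int\operatorname{div}\psi\,d\kappa=0$. So $\kappa$ has zero distributional gradient and is a constant multiple of $\lambda|_\Omega$. The constant is $1$ because $\nu$ has mass $1$. ∎

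### 3.5 Proof of (d)

Let $p$ be the density and $\Omega$ the convex set. Take $\zeta=p$, so that $Y$ is an independent copy of $X$, and put

$$\tau^\circ=\frac{M_p}{2p}\quad\text{on }\Omega.$$

By (6) and convexity, $M_p=0$ a.e. outside $\Omega$. By (7) and (8), $\tau^\circ$ is a Stein kernel.

For $z\in\Omega$ and $s\in(0,1)$, we have $p(x)\,p(z-s(x-z))>0$ for a.e. $x$ near $z$. So $\tau^\circ$ is positive definite a.e. Finally, the Cauchy–Schwarz inequality and the change of variables in (6) give

$$\operatorname{Var}f(X)=\tfrac12\,\mathbb E\big(f(X)-f(Y)\big)^2\le\tfrac12\,\mathbb E\int_0^1\big\langle X-Y,\nabla f(Y+t(X-Y))\big\rangle^2dt=\mathbb E\langle\tau^\circ\nabla f,\nabla f\rangle.$$

This completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 3

For compactly supported laws, every Stein kernel is integrable.

**The set is analytic.** A density $p\in\mathcal P_d$ has a kernel if and only if some $\Sigma\in L^1(\lambda;\mathbb R^{d\times d})$ satisfies

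$$-\operatorname{div}\Sigma=(x-m)p\qquad\text{and}\qquad\lim_{n\to\infty}\int|\Sigma|\,e^{-np}\,d\lambda=0.$$

The second condition says that $\Sigma=0$ a.e. on $\{p=0\}$. Both conditions are Borel in $(p,\Sigma)$, so the projection onto $p$ is analytic.

**Construction.** A *tree* is a nonempty set $T$ of finite sequences of natural numbers that is closed under taking initial segments. Trees carry the product topology. The set of trees with an infinite branch is complete analytic [K, Theorem 27.1]. We construct a continuous map $T\mapsto p_T$ such that $p_T$ has a Stein kernel exactly when $T$ has an infinite branch.

For an open interval $I$, let $2I$ be the concentric open interval of twice the length. Choose nonempty open intervals $I_s$, indexed by finite sequences $s$, as follows. Put $I_\emptyset=(0,1)$. For each $s$, let the intervals $2I_{(s,k)}$, $k\in\mathbb N$, be pairwise disjoint subsets of $I_s$. By induction, the intervals $2I_s$ with $s$ of a given length $|s|$ are pairwise disjoint. Put

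$$R_s=I_s\times\{x_2:\ 2^{-|s|-1}<|x_2|<1\}\times(-1,1)^{d-2},\qquad\Omega_T=\bigcup_{s\in T}R_s.$$

Choose smooth functions $\phi_s\ge0$, even in $x_2$ and positive exactly on $R_s$. Scale them so that the $j$th function in a fixed enumeration has $C^j$ norm at most $2^{-j}$. Let $p_T$ be $\sum_{s\in T}\phi_s$, normalized to have integral $1$.

Then $T\mapsto p_T\in\mathcal P_d$ is continuous, $\{p_T>0\}=\Omega_T$, and the mean satisfies $m_2=0$.

**A branch gives a kernel.** The intervals along an infinite branch have a common point $\xi$, because each contains the closure of the next. The segment $\{\xi\}\times(-1,1)\times\{0\}^{d-2}$ lies in $\Omega_T$ except for its midpoint. So it runs in $\Omega_T$.

Every point of $R_s$ can be moved within $R_s$, parallel to $e_2$, to one of the levels $x_2=\pm3/4$. It then lies in one of the two convex halves of $R_\emptyset$, and the segment above joins these halves. Hence $d_{\Omega_T}$ is bounded on $\Omega_T\times\Omega_T$. Theorem 1(b) gives a kernel.

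**A kernel gives a branch.** Apply (2) with $i=2$ and $A=\Omega_T$. It gives a curve $\gamma$ that runs in $\Omega_T$ from $\{x_2<0\}$ to $\{x_2>0\}$. Give $\gamma$ constant speed, so that $\gamma(t)\in\Omega_T$ for a.e. $t$. Choose $t_*$ with $\gamma_2(t_*)=0$.

Fix $n$, and take an open interval $U\ni t_*$ on which $|\gamma_2|\le2^{-n}$. A point of $R_s$ with $|x_2|\le2^{-n}$ must have $|s|\ge n$. So for a.e. $t\in U$,

$$\gamma_1(t)\in O_n:=\bigcup\{I_s:\ s\in T,\ |s|=n\}.$$

A Lipschitz function maps null sets to null sets. Thus the interval $\gamma_1(U)$ is contained in $O_n$ up to a null set. It also meets some $I_{s_n}$ with $s_n\in T$ and $|s_n|=n$.

The set $2I_{s_n}\setminus I_{s_n}$ is disjoint from $O_n$ and contains an interval adjacent to each end of $I_{s_n}$. Therefore $\gamma_1(U)\subset\overline{I_{s_n}}$.

We conclude that $\gamma_1(t_*)\in\overline{I_{s_n}}$ for every $n$. The closed intervals of a given level are disjoint, so $s_{n+1}$ extends $s_n$. The sequences $s_n$ form an infinite branch of $T$. ∎

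## 5. Further comparison with Mijoule–Reinert–Swan

**The prescribed diagonal.** The kernel in [MRS, Theorem 6.5] has the marginal kernels on its diagonal. In the weak sense (1), this special form needs only one integrable derivative per row. Finite Fisher information implies $\nabla p\in L^1$ by the Cauchy–Schwarz inequality.

**Proposition 7.** *Let $d\ge2$. Let $p$ be a continuous positive density on $\mathbb R^d$ with finite first moment and weak derivative $\partial_ip\in L^1(\lambda)$. Then the $i$th row of (1) has a solution in $L^1_{\rm loc}(\mu)$ whose $i$th entry is the univariate Stein kernel of $X_i$.*

*Proof.* Take $i=1$ and write $x=(t,y)\in\mathbb R\times\mathbb R^{d-1}$. The marginal $p_1$ has an absolutely continuous version, with $p_1'=\int\partial_1p\,dy$. It is locally bounded away from zero, since $p$ is continuous and positive.

Put $q=p/p_1$. Then $\partial_tq$ is integrable on every slab $\{|t|\le R\}$, and $\int\partial_tq(t,y)\,dy=0$ for a.e. $t$. Define

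$$H(t)=\int_t^\infty(u-m_1)\,p_1(u)\,du,\qquad J(t,y)=y\int_1^\infty s^{d-2}\,(\partial_tq)(t,sy)\,ds.$$

A change of variables gives $\int_{|y|<R}|J|\,dy\le R\int|\partial_tq|\,dy$. For $f\in C_c^1(\mathbb R^{d-1})$ it also gives

$$\int J\cdot\nabla f\,dy=\int\partial_tq(t,y)\int_0^1y\cdot\nabla f(uy)\,du\,dy=\int\partial_tq\,\big(f-f(0)\big)\,dy=\int f\,\partial_tq\,dy.$$

Thus $\operatorname{div}_yJ=-\partial_tq$. The field $v=H\,(q,J)/p$ is locally $\mu$-integrable and satisfies

$$\operatorname{div}(pv)=H'q=-(t-m_1)\,p.$$

Its first entry is $H/p_1$, the univariate kernel of $X_1$. ∎

**The Stein class.** The definition in [MRS] also asks that the entries of $p\tau$ be $C^1$, with integrable gradient of integral zero. The proof of their Theorem 6.5 verifies the divergence equation only, and the comparisons above are made in that sense. The kernel $S/p$ meets the extra requirement whenever $p>0$ is $C^1$ on $\mathbb R^d$ and

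$$\int(1+|x|^2)\,(p+|\nabla p|)\,dx<\infty.$$

To see this, take $\zeta=\eta$ and $F=\partial_j\phi$ in (6), with $\phi\in C_c^\infty$. Integrate by parts in $y$ for $t\le1/2$, and in $x$ for $t>1/2$. The result is bounded by $C\|\phi\|_\infty$. Since $S$ is $C^1$ and integrable, it follows that $S\in W^{1,1}(\mathbb R^d)$, and hence $\int\partial_jS=0$.

**The Stein characterization.** Take $S=f_0\,p\,I_d$ in Proposition 6, with $f_0$ and $p$ positive and $C^1$ on $\Omega$. This gives the uniqueness assertion of [MRS, Theorem 3.5]. There the competing law must have a positive $C^1$ density on $\Omega$. Here it may be any probability measure on $\Omega$. Theorem 2(c) gives a characterization by the kernel-Stein operator even when $p$ is only continuous.
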